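\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand\R{\mathbb{R}}
\newcommand\D{\partial}
\newcommand\eps{\varepsilon}
\newcommand\Sec{\mathcal{S}}
\newcommand\Err{\mathcal{E}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\WF{WF}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\title[Resonance free strips for manifolds with cusps]
{A short proof of resonance free strips for nontrapping manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Datchev's theorem that, at high energy, the cutoff
resolvent of a nontrapping manifold with a cusp and a funnel continues to
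arbitrarily wide strips with polynomial bounds. It combines elementary
estimates for one ordinary differential equation with the standard propagation
of singularities estimate, and it yields the optimal exponent.
\end{abstract}

\maketitle
\addtocounter{section}{1}

How far a resolvent can be continued past the essential spectrum at high energy
depends on how long geodesics take to escape. A cusp is a borderline case: all
geodesics may escape, and yet some descend arbitrarily far into the cusp before
they come back and leave.

\medskip
\noindent\textbf{Example.} Start from the parabolic cylinder
$\langle z\mapsto z+1\rangle\backslash\mathbb H^2$ and change its metric on a
compact set, keeping the curvature nonpositive. By \cite[\S2.4]{D}, the
resulting surface satisfies the assumptions below.
\medskip

Let $(X,g)$ be a manifold of dimension $n+1$ as in \S\ref{s:assumptions}, and
let $\Delta\ge0$ be its Laplacian.

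\begin{thm}
Given $\chi\in C_0^\infty(X)$ and $M_1>0$, there is $M_2>0$ such that
$\chi(\Delta-n^2/4-\sigma^2)^{-1}\chi$ has a holomorphic continuation from the
upper half plane to $\{|\re\sigma|\ge M_2,\ \im\sigma\ge-M_1\}$, and there
\begin{equation}\label{e:main}
\|\chi(\Delta-n^2/4-\sigma^2)^{-1}\chi\|_{L^2(X)\to L^2(X)}
\le M_2|\sigma|^{-1+2|\im\sigma|}.
\end{equation}
\end{thm}

This is the main theorem of Datchev \cite{D}, who proves it with the exponent
$-1+M_0|\im\sigma|$ for some $M_0$ depending on $\chi$. Our value $M_0=2$ cannot
be lowered, because of his lower bound on the parabolic cylinder
\cite[Proposition 7.1]{D}.

Large resonance free regions for nontrapping problems are classical when the
ends are Euclidean; see \cite[Chapters 4 and 6]{DZ}. For even asymptotically
hyperbolic ends, Vasy \cite{V} obtains strips with the bound $C/|\sigma|$. With
a cusp, the general estimates of Cardoso--Vodev \cite{CV} give an exponentially
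thin region. Datchev--Kang--Kessler \cite{DKK} show that a nontrapping surface
with a cusp can have infinitely many resonances in a strip if its metric is not
smooth.

The proof in \cite{D} glues three model resolvents by an iterated parametrix,
following Datchev--Vasy \cite{DV}. The models are estimated using escape
functions, conjugation by exponentials of pseudodifferential operators, complex
scaling, and complex interpolation. The cusp also requires a singular
rescaling, a second gluing, and a further commutator argument to remove a
logarithmic loss on the real axis.

We replace these steps by the study of a single ordinary differential equation,
to which both ends reduce. Cut the line at the point $s$ where the potential is
a small fixed multiple of the energy. To the right of $s$, every solution is a
sum of two travelling waves whose amplitudes change at the rate $|\im\sigma|$.
To the left of $s$, the flux of every solution is monotone along an explicit
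curve just above the real axis; this one computation handles the turning point
and the forbidden region. Apart from the zero modes, which never return, a wave
sent into the cusp travels a distance at most $\log|\sigma|+C$ each way, so it
comes back amplified by at most $C|\sigma|^{2|\im\sigma|}$. This factor occurs
only once, because a geodesic visits the cusp only once.

That last observation, and the separation of variables, come from \cite{D}.
Complex contours depending on the angular frequency were used by Zworski
\cite{Z1} and in \cite{D}. The flux identity is Hille's Green transform
\cite[Chapter 11]{H}. Our construction of waves is a Riccati form of the complex
Liouville--Green method \cite[Chapter 6]{O}, the energy in Lemma
\ref{l:gronwall} is of the kind used in \cite{CV,DS}, and replacing an end by
its Dirichlet-to-Neumann map is standard \cite{KG}. No result of these works is
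used in the proof. The only microlocal inputs are the textbook facts in
\S\ref{s:pdo}.

In \S\ref{s:prelim} we state the assumptions and fix notation. In
\S\ref{s:reduce} we deduce the Theorem from Proposition \ref{p:ends}, which
describes the outgoing solutions in the ends. In \S\ref{s:model} we estimate
solutions of the model equation, and in \S\ref{s:cusp} and \S\ref{s:funnel} we
use the estimates to prove that proposition in the cusp and in the funnel.

\section{Preliminaries}\label{s:prelim}

Fix $\chi$ and $M_1$, and put $M=M_1+1$. We work in the half strip
\[
\Sigma=\{\sigma=h^{-1}+i\tau\colon 0<h<h_0,\ |\tau|<M\},
\]
decreasing $h_0$ finitely many times. Unless stated otherwise, constants $C$ are
independent of $\sigma\in\Sigma$ and of the angular frequency $\lambda$
introduced below. We write $A\asymp B$ if $A/C\le B\le CA$. Unmarked norms are
$L^2$ norms, and $\|u\|_{H^1_h}^2=\|u\|^2+\|h\nabla u\|^2$.

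\subsection{Assumptions}\label{s:assumptions}
We work under the hypotheses of \cite[\S2.1]{D}. Thus $X=\R_r\times S$, with $S$
a closed manifold of dimension $n$, and for some $R_g>0$ and some metrics
$dS_\pm$ on $S$,
\[
g=dr^2+e^{2(r+\beta(r))}dS_\pm\qquad\text{on }\{\pm r>R_g\}.
\]
The end $\{r<-R_g\}$ is the \emph{cusp} and the end $\{r>R_g\}$ is the
\emph{funnel}. The real function $\beta$ obeys $|\beta'(r)|\le1/4$, and it
extends to a bounded holomorphic function on the sectors
$\{|z|>R_g,\ |\arg(\pm z)|<2\theta_0\}$, where $0<\theta_0<\pi/4$. Finally, no
maximally extended geodesic is bounded, and the set of times that each one
spends in the cusp is connected.

Put $\theta=\tan\theta_0$. For large $R$, Cauchy's estimates give
$\beta^{(j)}(z)=O(|z|^{-j})$ on the convex sets
\[
\Sec_\pm=\{z\colon\pm\re z\ge R,\ |\im z|\le\theta|\re z|\}.
\]
Fix $R>R_g$ so large that $|\beta'|\le1/4$ on $\Sec_\pm$, $\theta R\ge2$, and
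$\supp\chi\subset\{|r|\le R\}$. Put $K=\{|r|\le R+1\}$. From \S\ref{s:sep} on,
the ends are understood to begin at $|r|=R$.

\subsection{Dynamics near infinity}
Let $p=|\xi|_g^2-1$. In the ends,
$p=\rho^2+e^{-2(r+\beta)}|\eta|^2-1$, where $\rho$ is dual to $r$ and
$\eta\in T^*S$ is measured with $dS_\pm$. There $|\eta|$ is conserved by the
Hamiltonian flow, $\dot r=2\rho$, and
$\dot\rho=2(1+\beta')e^{-2(r+\beta)}|\eta|^2\ge0$. Given $\eps>0$, put
$r_C=-R-2$, take $r_F>R+2$ such that $e^{R+2+\beta(R+2)}\le\eps e^{r_F}$, and
define
\[
\Gamma_j^\pm=\{p=0,\ r=r_j,\ \pm\rho\ge0,\ |\eta|\le\eps e^{r_j}\},
\qquad j\in\{C,F\}.
\]

\begin{lem}\label{l:dyn}
A backward trajectory in $\{p=0\}$ meets $\Gamma_F^-\cup\Gamma_C^+$ if it starts
in $\{|r|<R+2\}$, and it meets $\Gamma_F^-$ if it starts in
$\{r<-R,\ \rho<0\}$.
\end{lem}

\begin{proof}
The trajectory is unbounded, since otherwise its limit set would contain a
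bounded complete trajectory. If it reaches $r=r_F$, then the first time it does
so we have $\rho\le0$ and, by conservation, $|\eta|\le e^{R+2+\beta(R+2)}$. So it
meets $\Gamma_F^-$.

Otherwise it reaches arbitrarily negative values $r'$ of $r$. If it starts in
$\{|r|<R+2\}$, then on the way it crosses $r=r_C$ with $\rho\ge0$ and
$|\eta|\le e^{r'+\beta(r')}$, so it meets $\Gamma_C^+$. If it starts in
$\{r<-R,\ \rho<0\}$, this case cannot occur: since $\dot\rho\ge0$ it leaves the
cusp in finite backward time, and by assumption it does not return.
\end{proof}

\subsection{Separation of variables}\label{s:sep}
In either end, let $\Delta_S$ be the Laplacian of $dS_\pm$, and let $Y_m$ be an
orthonormal basis with $\Delta_SY_m=\lambda_m^2Y_m$, $\lambda_m\ge0$. Put
$\phi=n(r+\beta)/2$ and expand $u=e^{-\phi}\sum u_m(r)Y_m$. The map
$u\mapsto(u_m)$ preserves $L^2$ norms. The equation
$(\Delta-n^2/4-\sigma^2)u=0$ says that each $v=u_m$ solves the \emph{model
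equation} with $\lambda=\lambda_m$:
\begin{equation}\label{e:model}
v''=(q-\sigma^2)v,\qquad q=\lambda^2e^{-2(r+\beta)}+V,\qquad
V=\phi''+(\phi')^2-n^2/4.
\end{equation}
On $\Sec_\pm$ the functions $V$ and $V'$ are holomorphic and $O(1/|z|)$, and all
solutions extend holomorphically there. We measure their size by
\[
N_v(z)=k^{-1}|v'(z)|^2+k|v(z)|^2,\qquad k=h^{-1}+\lambda e^{-\re z}.
\]
For any interval $I$ in an end,
\begin{equation}\label{e:norms}
\|u\|^2_{H^1_h(\{r\in I\})}\asymp h^2\sum_m\int_I kN_{u_m}\,dr .
\end{equation}

Put $\delta=\theta e^{-\sup|\beta|}/8$, the supremum being over
$\Sec_+\cup\Sec_-$, and define
\[
s=\log(h\lambda/\delta),
\]
with $s=-\infty$ if $\lambda=0$. For $h_0$ small,
\begin{equation}\label{e:small}
|q(z)|\le\frac{\theta^2}{32h^2}\quad\text{and}\quad k\asymp h^{-1},
\qquad z\in\Sec_\pm,\ \re z\ge s.
\end{equation}

We call a solution $v$ a \emph{$\pm$wave} on the interval $I$ if
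\[
|hv'\mp iv|\le|v|/4\qquad\text{on }I+i[-1,1].
\]
A nonzero wave has no zeros there. If $v=v_++v_-$, where $v_\pm$ is a $\pm$wave,
then $|hv'-i(v_+-v_-)|\le(|v_+|+|v_-|)/4$, and hence
\begin{equation}\label{e:split}
|v_+|+|v_-|\le2(|v|+h|v'|).
\end{equation}
In particular, nonzero waves of opposite signs are linearly independent.

\subsection{Pseudodifferential operators}\label{s:pdo}
We use the semiclassical calculus of \cite[Appendix E]{DZ}. The operator
$P=h^2(\Delta-n^2/4-\sigma^2)$ has principal symbol $p$. Let
$A,B_1,B_2\in\Psi^0_h(X)$ be compactly supported, with $B_1,B_2$ compactly
microlocalized. Suppose every backward trajectory starting in
$\WF_h(A)\cap\{p=0\}$ reaches a point where $B_1$ or $B_2$ is elliptic. Then
there is $R'$ such that, for all $L$ and all $u\in H^1_{\rm loc}(X)$ with
$Pu\in L^2(X)$,
\begin{equation}\label{e:prop}
\|Au\|_{H^1_h}\le C\big(\|B_1u\|+\|B_2u\|+h^{-1}\|Pu\|\big)
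+C_Lh^L\|u\|_{L^2(\{|r|<R'\})}.
\end{equation}
This is the elliptic estimate together with propagation of singularities
\cite[Theorems E.33 and E.47]{DZ}, combined by a microlocal partition of unity.
It is uniform for $|\tau|<M$, since $\tau$ enters only the lower order terms of
$P$.

Take cutoffs with values in $[0,1]$ as follows: $\chi_0\in C_0^\infty((-1,1))$
and $\psi\in C_0^\infty((-\delta^2e^{-4},\delta^2e^{-4}))$ equal $1$ near $0$,
and $\varphi\in C_0^\infty((1/2,3/2))$ equals $1$ on $[2/3,4/3]$. For
$j\in\{C,F\}$ put $\chi_j(r)=\chi_0(r-r_j)$ and, with $D_r=-i\D_r$,
\[
B_j^\pm=e^{-\phi}\chi_j\,\varphi(\pm hD_r)\,
\psi(h^2e^{-2r_j}\Delta_S)\,\chi_je^{\phi}.
\]
By the functional calculus \cite[Theorem 14.9]{Z2}, these are compactly
supported and compactly microlocalized pseudodifferential operators, with
principal symbols $\chi_j^2\varphi(\pm\rho)\psi(e^{-2r_j}|\eta|^2)$. Fix $\eps$
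small enough that $B_j^\pm$ is elliptic on $\Gamma_j^\pm$; this condition does
not depend on $r_F$. Note that $\WF_h(B_C^-)\subset\{r<-R,\ \rho<0\}$, and that
$B_j^\pm$ annihilates all modes with $s\ge r_j-2$.

\begin{lem}\label{l:micro}
If $v$ is a $\pm$wave on $[r_j-2,r_j+2]$, then for every $L$
\[
\|(1-\varphi(\pm hD_r))\chi_jv\|+\|\varphi(\mp hD_r)\chi_jv\|
\le C_Lh^L\|v\|_{L^2(r_j-1,r_j+1)}.
\]
\end{lem}

\begin{proof}
We may assume $v\not\equiv0$. Put $\omega=hv'/(iv)$. Then $|\omega\mp1|\le1/4$
on $[r_j-2,r_j+2]+i[-1,1]$, so by Cauchy's estimates each derivative of $\omega$
is uniformly bounded on $\supp\chi_j$. When $|\rho\mp1|\ge1/3$ we have
$|\omega-\rho|\ge(1+|\rho|)/C$. Integrating by parts repeatedly with the
identity $hD_r(e^{-ir\rho/h}v)=(\omega-\rho)e^{-ir\rho/h}v$ gives, for such
$\rho$,
\[
\Big|\int e^{-ir\rho/h}\chi_jv\,dr\Big|
\le C_Lh^L(1+|\rho|)^{-L}\|v\|_{L^2(r_j-1,r_j+1)}.
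\]
Now apply Plancherel's theorem.
\end{proof}

\section{Reduction to estimates for the model equation}\label{s:reduce}

Everything we need to know about the ends is contained in the following
proposition, which is proved in \S\S\ref{s:model}--\ref{s:funnel}.

\begin{prop}\label{p:ends}
Let $h_0$ be small enough. In each end, for each $\lambda=\lambda_m$ and
$\sigma\in\Sigma$, there is a one-dimensional space of solutions of
\eqref{e:model}, called \emph{outgoing}, with these properties.
\begin{enumerate}[\rm(a)]
\item On each bounded part of $\Sigma$, the space is spanned by a solution
depending holomorphically on $\sigma$. If $\tau>0$, a solution $v$ is outgoing
exactly when $kN_v$ is integrable over the end.
\item For every $R'>R+1$ there is $C$ such that, if $v$ is outgoing,
\[
\int_{R+1\le|r|\le R'}N_v(r)\,dr\le CN_v(r_1),\qquad R\le|r_1|\le R+1,
\]
where $r$ and $r_1$ lie in the given end.
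\item In the cusp, if $s<-R$, every outgoing $v$ is a sum $v_++v_-$ of
$\pm$waves on $(s,-R]$, and on this interval
$|v_+|\le Ch^{-2|\tau|}|v_-|$.
\item In the funnel, every outgoing $v$ is a $+$wave on $[\max\{s,R\},\infty)$.
\end{enumerate}
\end{prop}

Call $u\in H^1_{\rm loc}(X)$ \emph{outgoing} if, in both ends, every $u_m$ is an
outgoing solution.

\subsection{The resolvent estimate}

\begin{prop}\label{p:apriori}
If $u$ is outgoing and $f=(\Delta-n^2/4-\sigma^2)u\in L^2(X)$, then
\[
\|u\|_{H^1_h(K)}\le Ch^{1-2|\tau|}\|f\|.
\]
\end{prop}

\begin{proof}
On a fixed bounded interval, $k\asymp h^{-1}+\lambda$. So integrating (b) in
$r_1$ and using \eqref{e:norms} gives, for each $R'$,
\begin{equation}\label{e:extend}
\|u\|_{H^1_h(\{|r|<R'\})}\le C\|u\|_{H^1_h(K)}.
\end{equation}
Write $\Err$ for any quantity which is at most $C_Lh^L\|u\|_{H^1_h(K)}$ for
every $L$. By \eqref{e:extend}, the last term of \eqref{e:prop} is $\Err$.

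Consider a mode with $s<r_j-2$. By (c) and (d), $u_m=v_++v_-$ is a sum of
$\pm$waves on $[r_j-2,r_j+2]$, with $v_-=0$ in the funnel. By Lemma
\ref{l:micro} and \eqref{e:split}, the corresponding mode of $B_j^\pm u$ is
\[
\psi(h^2e^{-2r_j}\lambda_m^2)\chi_j^2v_\pm,
\]
up to an error of norm at most
$C_Lh^L\big\||u_m|+h|u_m'|\big\|_{L^2(r_j-1,r_j+1)}$. Summing squares over $m$,
and using the inequality in (c), we obtain
\[
\|B_F^-u\|\le\Err,\qquad \|B_C^+u\|\le Ch^{-2|\tau|}\|B_C^-u\|+\Err.
\]

Now apply \eqref{e:prop} twice, as Lemma \ref{l:dyn} allows, noting that
$h^{-1}\|Pu\|=h\|f\|$. With $A=B_C^-$ and $B_1=B_2=B_F^-$ it gives
\[
\|B_C^-u\|\le Ch\|f\|+\Err.
\]
With $A\in C_0^\infty(\{|r|<R+2\})$ equal to $1$ on $K$, $B_1=B_F^-$ and
$B_2=B_C^+$, it gives
\[
\|u\|_{H^1_h(K)}\le C\big(\|B_C^+u\|+h\|f\|\big)+\Err
\le Ch^{1-2|\tau|}\|f\|+\Err.
\]
For $h_0$ small the last term is absorbed into the left side.
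\end{proof}

\subsection{Holomorphic continuation}
We replace the ends by a boundary condition on $\D K$. In this subsection
constants need only be locally uniform in $\sigma\in\Sigma$. Put $t=|r|$. In
each end, let $v$ be a nonzero outgoing solution with $\lambda=\lambda_m$, and
define
\[
\Lambda_m(\sigma)=\big(\D_tv/v-\D_t\phi\big)\big|_{t=R+1}.
\]
If $\tau>0$ then $v|_{t=R+1}\ne0$, since otherwise integration by parts would
give $\im(\sigma^2)\int_{t>R+1}|v|^2=0$. So by (a), $\Lambda_m$ is meromorphic
in $\Sigma$, with poles exactly where $v|_{t=R+1}=0$.

We claim that, on any compact subset of $\Sigma$ and for all large $m$, there
are no poles and
\begin{equation}\label{e:dtn}
\re\Lambda_m\le0,\qquad|\Lambda_m|\le C\lambda_m.
\end{equation}
Indeed, put $\mu=\lambda e^{-r-\beta}$ and $b=(R+2-t)(\D_tv+\mu v)$. For
$R+1\le t\le R+2$ and $\lambda\ge1$ we have $\mu\asymp\lambda$, and
\eqref{e:model} gives
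\[
|\D_tb-\mu b|\le C(|v'|+\lambda|v|).
\]
Integrate this differential inequality from $t=R+2$, where $b=0$, and use the
Cauchy--Schwarz inequality and (b). The result is
\[
|\D_tv+\mu v|\le C\lambda^{-1/2}(|v'|+\lambda|v|)\qquad\text{at }t=R+1.
\]
For large $\lambda$ this forces $v\neq0$ and
$\D_tv/v=-\mu+O(\lambda^{1/2})$ at $t=R+1$, proving the claim.

It follows that the set $Z$ of poles of all the $\Lambda_m$ is discrete in
$\Sigma$. For $\sigma\notin Z$, the formula $\Lambda Y_m=\Lambda_mY_m$ on each
component of $\D K$ defines a holomorphic family of bounded operators
$\Lambda(\sigma)\colon H^{1/2}(\D K)\to H^{-1/2}(\D K)$. Define
$\mathcal P(\sigma)$, from $H^1(K)$ to its antidual, by
\[
\langle\mathcal P(\sigma)u,\tilde u\rangle
=\langle\nabla u,\nabla\tilde u\rangle_K
-(n^2/4+\sigma^2)\langle u,\tilde u\rangle_K
-\langle\Lambda(\sigma)u,\tilde u\rangle_{\D K}.
\]
By \eqref{e:dtn} and Rellich's theorem, $\mathcal P(\sigma)$ is the sum of a
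coercive operator and a compact one. It is therefore Fredholm of index zero.

Suppose $\mathcal P(\sigma)u=\chi f$ with $f\in L^2(X)$. Testing against single
modes shows that each $u_m$ solves \eqref{e:model} for $R<t\le R+1$, with
$\D_tu_m=(\Lambda_m+\D_t\phi)u_m$ at $t=R+1$. Thus $u_m$ is the restriction of
an outgoing solution. By (b) and \eqref{e:norms}, these solutions sum to an
outgoing extension $u\in H^1_{\rm loc}(X)$, and
$(\Delta-n^2/4-\sigma^2)u=\chi f$. Proposition \ref{p:apriori} now shows that
$\mathcal P(\sigma)$ is injective, hence invertible, and that
\begin{equation}\label{e:bound}
\|\chi\mathcal P(\sigma)^{-1}\chi\|_{L^2\to L^2}\le Ch^{1-2|\tau|},
\qquad\sigma\in\Sigma\setminus Z,
\end{equation}
with $C$ uniform on all of $\Sigma\setminus Z$. So the singularities of
$\chi\mathcal P(\sigma)^{-1}\chi$ at $Z$ are removable, and \eqref{e:bound}
holds throughout $\Sigma$.

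\begin{proof}[Proof of the Theorem]
If $\tau>0$, then $(\Delta-n^2/4-\sigma^2)^{-1}\chi f$ lies in $H^1(X)$, so it
is outgoing by (a) and \eqref{e:norms}. By Proposition \ref{p:apriori} it agrees
on $K$ with $\mathcal P(\sigma)^{-1}\chi f$. Hence
$\chi\mathcal P(\sigma)^{-1}\chi$ is the required continuation to $\Sigma$, and
\eqref{e:bound} gives \eqref{e:main} there. When $\re\sigma\ge1$ and
$\im\sigma\ge1$, the spectral theorem bounds the resolvent by
$1/|\im(\sigma^2)|\le1/|\sigma|$. The case $\re\sigma<0$ follows by taking
adjoints, which replaces $\sigma$ by $-\bar\sigma$ and $\chi$ by $\bar\chi$.
\end{proof}

\section{Estimates for the model equation}\label{s:model}

The results of this section hold in both ends. The letter $v$ denotes a solution
of \eqref{e:model}. Since $|q-\sigma^2|\le Ck^2$, we have
$|\D_yN_v(r+iy)|\le CkN_v(r+iy)$, and so
\begin{equation}\label{e:vertical}
e^{-Ck|y|}N_v(r)\le N_v(r+iy)\le e^{Ck|y|}N_v(r),\qquad|y|\le1.
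\end{equation}

\subsection{The region $r\ge s$}

\begin{lem}\label{l:gronwall}
If $r,r'\ge s$ lie in the same end, then
$N_v(r)\le Ce^{(2|\tau|+Ch)|r-r'|}N_v(r')$.
\end{lem}

\begin{proof}
Put $E=|v'|^2+(h^{-2}-q)|v|^2$. By \eqref{e:small}, $hE\asymp N_v$. We have
\[
E'=-q'|v|^2+2\re\big((h^{-2}-\sigma^2)v\overline{v'}\big).
\]
Here $|h^{-2}-\sigma^2|\le2|\tau|/h+M^2$ and $2|vv'|\le h(1-h^2q)^{-1/2}E$,
while $h^2(|q|+|q'|)\le C(h^2+e^{2(s-r)})$. Hence
$|E'|\le(2|\tau|+Ch+Ce^{2(s-r)})E$. Integrate this inequality.
\end{proof}

\begin{lem}\label{l:waves}
Let $T\ge s$ lie in an end, and let $I$ be the interval of those $r\ge s$ in the
same end with $|r|\le|T|$. Put $z_*=T\pm i\theta|T|$, and let $v(z_*)=1$,
$v'(z_*)=\pm i\sigma$. Then $v$ is a $\pm$wave on $I$, and
\begin{equation}\label{e:riccati}
|v'(z)\mp i\sigma v(z)|\le\frac{4h}\theta\,|v(z)|\sup_{[z_*,z]}|q|,
\qquad z\in I+i[-1,1].
\end{equation}
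\end{lem}

\begin{proof}
The segment $[z_*,z]$ lies in the convex set where \eqref{e:small} holds. Its
horizontal extent is at most $|T|$ and its vertical extent is at least
$\theta|T|/2$, so its unit direction $\nu$ obeys $\pm\im\nu\le-\theta/3$. Hence,
for $h_0$ small,
\[
\re(\mp2i\sigma\nu)\le-\frac{2\theta}{3h}+2M\le-\frac\theta{2h}.
\]
The function $w=v'/v\mp i\sigma$ vanishes at $z_*$ and solves
$w'=q\mp2i\sigma w-w^2$. Let $Q=\sup_{[z_*,z]}|q|$, and let $\ell$ be arclength
from $z_*$. As long as $|w|\le\theta/(4h)$, we have
\[
\frac{d|w|}{d\ell}\le Q-\frac\theta{4h}|w|,\qquad\text{and so}\qquad
|w|\le\frac{4hQ}\theta\le\frac\theta{8h}.
\]
By continuity the last bound holds on the whole segment, which proves
\eqref{e:riccati}. It also gives $|hv'/v\mp i|\le\theta/8+Mh\le1/4$.
\end{proof}

\begin{lem}\label{l:infinity}
In the funnel take the upper signs and any $\lambda$; in the cusp take the lower
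signs and $\lambda=0$. There is a nonzero solution $v$, holomorphic in
$\sigma\in\Sigma$, which is a $\pm$wave on $\{\pm r\ge R,\ r\ge s\}$. If
$\tau>0$, its multiples are exactly the solutions $\tilde v$ for which
$kN_{\tilde v}$ is integrable over the end.
\end{lem}

\begin{proof}
Fix $r_0$ in the end such that $r_0\ge s$ for all $\sigma\in\Sigma$. For large
$\pm T$, let $v_T$ be the solution of Lemma \ref{l:waves}, rescaled so that
$v_T(r_0)=1$. The functions $\sigma\mapsto v_T'(r_0)$ are holomorphic on
$\Sigma$ and bounded by $2/h$. By Montel's theorem they converge along a
sequence $T\to\pm\infty$. Then $v_T$ converges, locally uniformly in $z$, to a
solution $v$ which is holomorphic in $\sigma$ and is a $\pm$wave on the stated
set.

In both cases $q\to0$ at infinity in $\Sec_\pm$, so \eqref{e:riccati} gives
$v'/v\to\pm i\sigma$ as $r\to\pm\infty$. If $\tau>0$, then $v$ and $v'$ decay
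exponentially, and $kN_v$ is integrable. If $kN_{\tilde v}$ is also integrable,
then the Wronskian of $v$ and $\tilde v$ is an integrable constant, hence zero.
\end{proof}

\subsection{The region $r\le s$}
Here $\lambda>0$ and $k\asymp\lambda e^{-r}$. For a constant $a\ge1$, define a
curve and the \emph{flux} along it by
\[
z(r)=r+iy(r),\qquad y(r)=ae^r/\lambda,\qquad
J(r)=\im\big(v'(z(r))\overline{v(z(r))}\big).
\]
Once $a$ is chosen, we take $h_0$ so small that $y\le ah/\delta\le1/2$. Since
$1\le ky\le Ca$, \eqref{e:vertical} gives
\begin{equation}\label{e:curve}
N_v(z(r))\asymp N_v(r),\qquad r\le s.
\end{equation}

\begin{lem}\label{l:flux}
If $a$ is large enough, depending only on $X$ and $M$, then for $r\le s$
\[
J'(r)\le-N_v(r)/C,\qquad|J(r)|\le CN_v(r).
\]
\end{lem}

\begin{proof}
Since $dz/dr=1+iy$, differentiation gives
\[
J'=\im\big((1+iy)(q-\sigma^2)\big)|v|^2-y|v'|^2,
\]
with $q$, $v$ and $v'$ evaluated at $z=z(r)$. Put
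$W=\lambda^2e^{-2(z+\beta(z))}$. We have $|\im\beta(z)|\le y/4$ and
$0\le\arg(1+iy)\le y$, so the argument of $(1+iy)W$ lies in $[-5y/2,-y/2]$.
Therefore
\[
\im\big((1+iy)W\big)\le-y|W|/3\le-ak/C_1,
\]
while
\[
\im\big((1+iy)(V-\sigma^2)\big)\le2|V|+2M/h\le C_1k,
\]
with $C_1$ independent of $a$. For $a$ large the sum of these is at most $-k$.
As $y\ge1/k$, we obtain $J'(r)\le-N_v(z(r))$. Also $|J(r)|\le N_v(z(r))$, and
\eqref{e:curve} finishes the proof.
\end{proof}

\section{The model equation in the cusp}\label{s:cusp}

We prove parts (a), (b) and (c) of Proposition \ref{p:ends} in the cusp.

\subsection{The case $\lambda=0$}
The outgoing solutions are the multiples of the $-$wave in Lemma
\ref{l:infinity}. That lemma gives (a), and it gives (c) with $v_+=0$. Part (b)
follows from Lemma \ref{l:gronwall}, since $s=-\infty$.

\subsection{The case $\lambda>0$}
For any $\sigma\in\Sigma$, call $v$ outgoing if $kN_v$ is integrable over the
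cusp.

\begin{proof}[Proof of {\rm(a)}]
For $\sigma$ in a bounded set, choose $r_0<-R$ such that
$\re(q-\sigma^2)\ge\frac12\lambda^2e^{-2(r+\beta)}\ge1$ for $r\le r_0$. The form
$\int_{-\infty}^{r_0}\big(|v'|^2+(q-\sigma^2)|v|^2\big)dr$ is then bounded and
coercive on the space of $v$ with $v',e^{-r}v\in L^2(-\infty,r_0)$. By the
Lax--Milgram lemma there is exactly one outgoing solution with a given value at
$r_0$, and it is holomorphic in $\sigma$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
As $N_v$ is integrable, $J$ tends to $0$ along a sequence $r\to-\infty$.
Integrating Lemma \ref{l:flux} gives
\begin{equation}\label{e:cuspflux}
0\le\int_{-\infty}^rN_v\le-CJ(r)\le CN_v(r),\qquad r\le\min\{s,-R\}.
\end{equation}
This proves (b) if $r_1\le s$. If $r_1>s$, Lemma \ref{l:gronwall} gives
$N_v(r)\le CN_v(r_1)$ for $\max\{s,-R'\}\le r\le r_1$. If moreover $s>-R'$, the
rest of the integral is bounded by \eqref{e:cuspflux} with $r=s$.
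\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Lemma \ref{l:waves} with $T=s$ provides nonzero waves of both signs on $[s,-R]$,
so we can write $v=v_++v_-$. At the point $z(s)$, \eqref{e:cuspflux} and the
definition of a wave give
\[
0\ge hJ(s)\ge|v_+|^2-|v_-|^2-\tfrac14(|v_+|+|v_-|)^2
\ge\tfrac12|v_+|^2-\tfrac32|v_-|^2.
\]
On $[s,-R]+i[-1,1]$ we have $N_{v_\pm}\asymp h^{-1}|v_\pm|^2$, so
\eqref{e:curve} yields $|v_+(s)|\le C|v_-(s)|$.

The nonzero $\lambda_m$ are bounded away from $0$. Hence, for $s\le r\le-R$,
\[
r-s\le\log\big(\delta/(h\lambda)\big)\le\log(1/h)+C.
\]
Applying Lemma \ref{l:gronwall} to $v_+$ and then to $v_-$, we conclude that
\[
|v_+(r)|\le Ch^{-|\tau|}|v_+(s)|\le Ch^{-|\tau|}|v_-(s)|
\le Ch^{-2|\tau|}|v_-(r)|.\qedhere
\]
\end{proof}

\section{The model equation in the funnel}\label{s:funnel}

In the funnel, the outgoing solutions are the multiples of the $+$wave in Lemma
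\ref{l:infinity}. That lemma gives parts (a) and (d) of Proposition
\ref{p:ends}, and only (b) remains.

\begin{proof}[Proof of {\rm(b)}]
If $r_1\ge s$, use Lemma \ref{l:gronwall}. If $r_1<s$, then $v$ is a $+$wave on
$[s,\infty)$, so by \eqref{e:curve}
\[
J(s)\ge\frac3{4h}|v(z(s))|^2\ge N_v(s)/C.
\]
Integrating Lemma \ref{l:flux} from $r_1$ to $s$ now gives
\[
N_v(s)+\int_{r_1}^sN_v\le CJ(r_1)\le CN_v(r_1).
\]
If $s<R'$, Lemma \ref{l:gronwall} bounds the remaining integral over $[s,R']$ by
$CN_v(s)$.
\end{proof}

This completes the proof of Proposition \ref{p:ends}, and with it the proof of
the Theorem.

\begin{thebibliography}{DKK}

\bibitem[CV]{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the
resolvent of the Laplace--Beltrami operator on infinite volume Riemannian
manifolds.~II}, Ann. Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem[Da]{D} K. Datchev, \emph{Resonance free regions for nontrapping
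manifolds with cusps}, Anal. PDE \textbf{9} (2016), 907--953. Statements and
numbering refer to the 2012 version, arXiv:1210.7736.

\bibitem[DKK]{DKK} K. Datchev, D. Kang, and A. Kessler, \emph{Nontrapping
surfaces of revolution with long living resonances}, arXiv:1305.2434.

\bibitem[DS]{DS} K. Datchev and J. Shapiro, \emph{Semiclassical estimates for
scattering on the real line}, arXiv:1903.02743.

\bibitem[DV]{DV} K. Datchev and A. Vasy, \emph{Gluing semiclassical resolvent
estimates via propagation of singularities}, arXiv:1008.3964.

\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of
Scattering Resonances}, Grad. Stud. Math. \textbf{200}, Amer. Math. Soc., 2019.

\bibitem[Hi]{H} E. Hille, \emph{Ordinary Differential Equations in the Complex
Domain}, Wiley, 1976.

\bibitem[KG]{KG} J. B. Keller and D. Givoli, \emph{Exact non-reflecting boundary
conditions}, J. Comput. Phys. \textbf{82} (1989), 172--192.

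\bibitem[Ol]{O} F. W. J. Olver, \emph{Asymptotics and Special Functions},
Academic Press, 1974.

\bibitem[Va]{V} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic
spaces and high-energy resolvent estimates}, in Inside Out II, MSRI Publ.
\textbf{60}, 2012.

\bibitem[Z1]{Z1} M. Zworski, \emph{Dimension of the limit set and the density of
resonances for convex co-compact hyperbolic surfaces}, Invent. Math.
\textbf{136} (1999), 353--409.

\bibitem[Z2]{Z2} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math.
\textbf{138}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
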